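\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\proj{\mathbb{P}}
\def\Oh{{\mathcal O}}
\def\mF{{\mathcal F}}
\def\Hdr{H_{\rm dR}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ch}{\mathrm{ch}_2}
\newcommand{\pch}{\mathrm{ch}_2^{\mathrm{par}}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\title{Effective de Rham Cohomology -- The Holonomic Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

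\begin{abstract}
The de Rham cohomology of a holonomic module over the Weyl algebra is finite
dimensional by a theorem of Bernstein. We make this theorem effective, with bounds
that are polynomial in the multiplicity $e$ of the module and independent of the
number of variables. For a filtration normalized by growth at infinity, every class
in the $p$-th cohomology has a representative of degree $O(pe^4)$, and every exact
$p$-form of degree $k\ge 0$ has a primitive of degree $k+O(pe^9)$. Neither regular
singularities nor a geometric origin are assumed. The result thus applies to
arbitrary integrable connections on smooth affine varieties, to local cohomology,
and to intersection cohomology.
\end{abstract}

\section{Introduction}
Let $M$ be a holonomic module over the Weyl algebra
$D=\C[x_1,\ldots,x_n]\langle\pa_1,\ldots,\pa_n\rangle$. Its de Rham complex
$\Om^\bullet(M)$ consists of the forms
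\begin{equation}\label{eq:form}
\om=\sum_{i_1<\cdots<i_p}\om_{i_1\cdots i_p}\,\ud x_{i_1}\wedge\cdots\wedge\ud x_{i_p},
\qquad \om_{i_1\cdots i_p}\in M,
\end{equation}
with the differential $\ud=\sum_i\ud x_i\wedge\pa_i$. For suitable $M$, the
cohomology $\Hdr^\bullet(M)$ is, up to a shift, Grothendieck's algebraic de Rham
cohomology of a smooth affine variety~\cite{gro:66}, with coefficients in any
integrable connection. Other choices give the local or the intersection cohomology
of a singular variety. Bernstein's theory~\cite{ber:72,bjo:79} shows that
$\Hdr^\bullet(M)$ is finite dimensional. It does not say in which finite dimensional
part of $M$ the coefficients in~\eqref{eq:form} can be found, nor how far one has to
look for a primitive of an exact form. Scheiblechner~\cite{sch:12} answered the
first question for smooth affine varieties with constant coefficients. Here we
answer both questions for all holonomic modules.

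\subsection{Motivation}
A bound for representatives and a bound for primitives together reduce the de Rham
cohomology to linear algebra in spaces of known size. The first bound alone does not
suffice, since it yields generators but not their relations.

Non-constant coefficients come up as soon as one studies families. One aim
of~\cite{sch:12} was the construction of Gauss--Manin connections of polynomial
maps, in view of the work on the infinitesimal Hilbert 16th problem
in~\cite{bny:10}. Any further integration, restriction or Fourier transform of such
a connection leaves the setting of constant coefficients. Holonomic modules are
stable under all these operations, and so they are the natural setting for the
problem.

\subsection{Known Cases}
For the complement of a projective hypersurface, Deligne and Dimca~\cite{ded:90}
bound the pole order of representatives by means of Hodge theory. For a smooth
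affine variety of dimension $m$ and degree $d$, the $p$-th cohomology is represented
in degree $(pd)^{O(pm)}$ by~\cite{sch:12}.

The algorithm of Oaku and Takayama~\cite{ota:99} truncates a complex at the integer
roots of a $b$-function. These roots are not bounded in terms of the degrees of the
equations, and the following example shows that some normalization is unavoidable.

\begin{example}\label{ex:exponent}
For an integer $a\ge1$, the module $D/D(x\pa+a)$ is $\C[x,x^{-1}]$ with the generator
$x^{-a}$. It has multiplicity $2$. To obtain a representative of the class of
$\ud x/x$ from this generator, one needs an operator of degree $a-1$.
\end{example}

For irregular connections, Hu and Teyssier~\cite{hut:24} bound the dimension of the
cohomology on surfaces in terms of rank and irregularity. Mochizuki~\cite{moc:26}
proves boundedness theorems for families of connections of bounded rank and
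irregularity, and for holonomic modules with dominated characteristic cycle. This is
the closest earlier work. By Example~\ref{ex:exponent}, however, the degrees of
representatives may be unbounded in an algebraic family. We know of no published
uniform bound for representatives or primitives that covers all holonomic modules.

\subsection{Main Result}
Let $B_k\subseteq D$ be the space of operators of total degree at most $k$. A good
filtration of a holonomic module $M$ with respect to $B_\bullet$ has Hilbert function
asymptotic to $ek^n/n!$, and $e$ is called the \emph{multiplicity} of $M$. Given a
filtration $F_\bullet M$, we say that the form~\eqref{eq:form} has degree at most $k$
if all its coefficients lie in $F_kM$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every holonomic $D$-module $M$ of
multiplicity $e$ has a good filtration $F_\bullet M$ with the following properties
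for all integers $k,p\ge0$.
\begin{enumerate}[(i)]
\item $F_{Ce^3}M$ generates $M$, and $\dim F_kM\le e\binom{n+k+Ce^4}{n}$.
\item Every class in $\Hdr^p(M)$ has a representative of degree at most $Cpe^4$.
\item Every exact $p$-form of degree at most $k$ has a primitive of degree at most
$k+Cpe^9$.
\end{enumerate}
\end{theorem}

We derive this from a statement about integrable connections on $\A^n$. Their
sections have an intrinsic degree, which measures the growth at infinity after the
exponential factors have been removed. The largest degree of these factors is the
\emph{slope}. See \S\ref{ss:filtrations} for the definitions.

\begin{theorem}\label{thm:conn}
There is an absolute constant $C$ with the following property. Let $M$ be an
integrable connection on $\A^n$ of rank $r$ and slope at most $\sigma+1$, where
$\sigma\ge1$ is an integer. Then
\begin{enumerate}[(i)]
\item every class in $\Hdr^p(M)$ has a representative of degree at most
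$Cp\,r^4\sigma^{4p+3}$,
\item for $k\ge0$, every exact $p$-form of degree at most $k$ has a primitive of
degree at most $k+Cp\,r^9\sigma^{9p+5}$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item With $k=Cpe^4$ and $k'=k+Cpe^9$, Theorem~\ref{thm:main} gives
$$
\Hdr^p(M)=\frac{F_k\Om^p(M)\cap\ker\ud}{F_k\Om^p(M)\cap\ud F_{k'}\Om^{p-1}(M)}.
$$
\item Consider an integrable Pfaffian system of rank $r$ whose numerators and common
denominator $f$ have degree at most $d$. The module $\C[x,1/f]^r$ that it defines has
multiplicity at most $r(d+1)^n$, as one sees from the spaces
$\{g/f^k\,|\,\deg g\le k(d+1)\}$. So the bounds are single exponential for this module
and all its subquotients.
\item For the twisted differential $\ud+\ud f\wedge$, the degree in
Theorem~\ref{thm:conn} is the usual degree of polynomials. For $f=\sum_i y_if_i(x)$
this complex computes the cohomology of $\C^n$ with supports in the zero set of the
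$f_i$, which may have arbitrary singularities~\cite{dmss:00}.
\item Theorem~\ref{thm:main} concerns a normalized filtration. For prescribed
generators one has to add a term that depends on their exponents
(Remark~\ref{rem:generators}), as Example~\ref{ex:exponent} requires. We do not
estimate this term, so the bound of~\cite{sch:12} is not a formal consequence of
ours. The exponents $4$ and $9$ are not claimed to be optimal.
\end{enumerate}
\end{remark}

\subsection{Proof Ideas}
A general substitution $x\mapsto x+S\pa$ with a symmetric matrix $S$ does not change
the de Rham complex. It turns a holonomic module of multiplicity $e$ into a
connection of rank $e$ and slope at most $2$ on all of $\A^n$
(Lemma~\ref{lem:gauss}). This is a symplectic form of Noether normalization. We then
integrate out one variable at a time, as in the finiteness proofs of Bernstein and of
Andr\'e and Baldassarri~\cite{anb:01}. For a general direction, and in the absence of
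flat sections, $N=M/\pa_1M$ is a connection on $\A^{n-1}$ with
$\Hdr^p(M)\simeq\Hdr^{p-1}(N)$.

If one follows explicit equations through this process, the bounds are raised to a
power in each step. We follow only rank and slope. The main point is that the
intrinsic degrees on $M$ and $N$ correspond up to an \emph{additive} error
(Theorem~\ref{thm:integration}).

To pass from $N$ to $M$, we realize the pull-back of $N$ as a quotient of the
connection $M[\pa_1^{-1}]$. This is a quantitative use of effacement in the manner of
Beilinson~\cite{bei:87} and Nori~\cite{nor:02}. It requires that a surjection of
connections is strict up to a polynomial shift (Corollary~\ref{cor:lift}), and for
this we need bases of small degree (Proposition~\ref{prop:basis}). The latter is an
auxiliary statement in the spirit of~\cite{moc:26}. It rests on Mochizuki's
resolution of turning points and his computation of parabolic Chern numbers, which we
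need only on surfaces.

To pass from $M$ to $N$, we use a Hermite reduction at a general point at infinity. It
bounds the degree in $x_1$ while almost preserving the total degree. What remains is a
linear system whose size is independent of the degree of the form.

\section{Preliminaries}
\subsection{Basic Notations and Facts}\label{ss:basics}
We put $R:=\C[x_1,\ldots,x_n]$ and $K:=\C(x_1,\ldots,x_n)$, and we denote by $R'$ and
$K'$ the analogous rings in the variables $x'=(x_2,\ldots,x_n)$. The degree of a
rational function is the degree of its numerator minus that of its denominator. All
constants implied by $O(\cdot)$ are absolute, and $\sigma\ge1$ is an integer.

A \emph{connection} on $\A^n$ is a $D$-module $M$ that is finitely generated over $R$.
It is then projective over $R$. Subquotients and extensions of connections are
connections. A \emph{generic basis} of $M$ is a basis of $M\otimes K$ contained in
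$M$. If $M$ has rank $r$, then $\bigwedge^rM$ is free. We fix a generator $\eps$ and
define $\det$ by
$$
w_1\wedge\cdots\wedge w_r=\det(w_1,\ldots,w_r)\,\eps .
$$
By integrability, $\nabla\eps=\ud\psi\cdot\eps$ for some $\psi\in R$.

We use Kashiwara's lemma in its Fourier transformed version: if $\pa_1$ acts locally
nilpotently on a $D$-module $Q$, then $Q=\C[x_1]\otimes\ker(\pa_1|Q)$.

\subsection{Filtrations}\label{ss:filtrations}
Let $H\subseteq\proj^n$ be the hyperplane at infinity. Given $y\in H$, choose linear
coordinates such that $y$ lies on the $x_1$-axis, and put $t=1/x_1$ and $z_i=x_i/x_1$.
The elements of
$$
A_q:=\C[[t^{1/q},z_2,\ldots,z_n]][t^{-1}]
$$
are the series in the monomials $x_1^ax'^\beta$, $a\in\frac1q\Z$, in which $a+|\beta|$
is bounded above. For $f\in A_q$ let $\deg f$ be the largest value of $a+|\beta|$ and
$\deg_1f$ the largest value of $a$ that occurs. Both are additive on products.

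We recall the formal structure of a connection $M$ at a general point of a divisor,
see~\cite{mal:96} and~\cite[Chapter~2]{moc:11}. There are a dense open subset
$H^\circ\subseteq H$ and an integer $q$ such that, for $y\in H^\circ$, the module
$M\otimes A_q$ has a basis $e_1,\ldots,e_r$ with
\begin{equation}\label{eq:normal}
\nabla e_j=\Big(\ud\varphi_j+\alpha_j\frac{\ud t}{t}\Big)e_j+\nu_j\frac{\ud t}{t}\,e_{j+1}.
\end{equation}
Here $\alpha_j\in\C$, and $\varphi_j\in t^{-1/q}\C[[z]][t^{-1/q}]$ is either zero or
$t^{-s_j}$ times an invertible power series. Moreover $\nu_j\in\{0,1\}$, and $\nu_j=1$
only if $(\varphi_j,\alpha_j)=(\varphi_{j+1},\alpha_{j+1})$. A \emph{block} is the span
of the $e_j$ with a given pair $(\varphi_j,\alpha_j)$. The \emph{slope} of $M$ is the
largest $s_j$, or $0$ if all $\varphi_j$ vanish. We define
$$
\deg\sum_jf_je_j:=\max_j(\deg f_j-\re\alpha_j),\qquad
\deg_1\sum_jf_je_j:=\max_j(\deg_1f_j-\re\alpha_j),
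$$
so that $\deg_1\le\deg$. Both functions extend from $M$ to $M\otimes K$. We set
$$
F_kM:=\{v\in M\,|\,\deg v\le k\},\qquad k\in\R .
$$
For $n=0$ all nonzero elements have degree $0$.

This is the Deligne--Malgrange filtration. The following standard properties come
from the uniqueness of the normal form. The slope and the function $\deg$ do not
depend on the choices. In particular, $\deg$ is invariant under the group $\mu_q$
acting on $t^{1/q}$. The same then holds for $\deg_1$, because
$\{\deg_1\le a\}=\sum_\beta z^\beta\{\deg\le a+|\beta|\}$. Morphisms of connections do
not increase the degree. Injective morphisms preserve it, and so does the pull-back
along a linear projection. The slope of an extension is the larger of the two slopes.
On the trivial connection $R$ we get the usual degree.

\begin{lemma}\label{lem:basic}
Let $M$ be a connection of rank $r$.
\begin{enumerate}[(i)]
\item We have $\deg\det(w_1,\ldots,w_r)\le\sum_i\deg w_i$ for all
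$w_i\in M\otimes A_q$, and likewise for $\deg_1$.
\item If the slope is at most $\sigma+1$, then $\deg\psi\le\sigma+1$ and
$$
\deg\pa_iv\le\deg v+\sigma,\qquad\deg_1\pa_1v\le\deg_1v+\sigma .
$$
\item If there are a generic basis $(v_j)$ and a constant $a$ with
$\deg\pa^\beta v_j\le\sigma|\beta|+a$ for all $\beta$ and $j$, then the slope is at
most $\sigma+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\eps=t^\lambda u\,e_1\wedge\cdots\wedge e_r$ with an invertible power series
$u$. Applying $\nabla$ shows that $\lambda=-\sum_j\alpha_j$ and that
$\psi-\sum_j\varphi_j$ has no pole. The first fact gives equality in (i) for
$w_j=e_j$, and (i) follows by multilinearity. The second fact and~\eqref{eq:normal}
give (ii).

The $k$-th power of the Euler operator $\sum_ix_i\pa_i$ is a linear combination of the
$x^\beta\pa^\beta$ with $|\beta|\le k$. In the situation of (iii) it therefore maps
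$v_j$ to an element of degree at most $(\sigma+1)k+a$. On a block with $s_i>0$ the
Euler operator raises the degree by exactly $s_i$, and some $v_j$ has a nonzero
component in this block. Hence $s_i\le\sigma+1$.
\end{proof}

For $a\in\R$ let $E_a$ be the sheaf on $\proj^n$ of sections of $M$ that have degree at
most $a$ along $H$. It is coherent and reflexive, and we have $E_{a+1}=E_a(1)$ and
$\Gamma(\proj^n,E_a)=F_aM$. Only finitely many different sheaves occur for
$a\in[0,1]$. The completed stalk of $E_a$ at $y\in H^\circ$ consists of the
$\mu_q$-invariants of the lattice $\{\deg\le a\}\subseteq M\otimes A_q$. Consequently,
the restriction of $E_a$ to a general line or plane through the origin is the
corresponding sheaf of the restricted connection, and the slope does not increase.
For planes we use here that a reflexive sheaf is locally free outside codimension~$3$.

\subsection{Parabolic Bundles}\label{ss:parabolic}
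Let $S$ be a smooth projective surface with a simple normal crossing divisor
$\sum_i\Gamma_i$. By a parabolic bundle we mean a locally abelian one, i.e., one that
is locally a sum of parabolic line bundles $\Oh(\sum_i\gamma_i\Gamma_i)$ with real
weights $\gamma_i$. It has a second Chern character $\pch\in\R$, which depends
continuously on the weights when the underlying flags are fixed~\cite{tah:09}.

Suppose that the weights lie in $\frac1N\Z$. There is a finite cover $g\colon S'\to S$
with $S'$ smooth such that all $g^*\Gamma_i$ are divisible by $N$~\cite{kaw:81}. The
pull-back of the parabolic bundle to $S'$ is an ordinary vector bundle, locally the sum
of the $\Oh(\sum_i\gamma_ig^*\Gamma_i)$, and its second Chern character is
$\deg g\cdot\pch$~\cite[\S2]{iys:07}.

For a connection on $\A^2$, the sheaves $E_a$ form a parabolic bundle $E_*$ on
$(\proj^2,H)$. The quotient $E_b/E_{<b}$ is a vector bundle on the line $H$, say of rank
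$r_b$ and degree $d_b$. For every $a\in\R$ we have~\cite{tah:09}
\begin{equation}\label{eq:parch}
\pch(E_*)=\ch(E_a)-\sum_{a-1<b\le a}b\,d_b+\frac12\sum_{a-1<b\le a}b^2r_b .
\end{equation}
The following result is the deep ingredient of our proof.

\begin{theorem}[Mochizuki]\label{thm:moc}
For every connection on $\A^2$ there are a composition $S\to\proj^2$ of point blow-ups
over a finite set $\Sigma\subseteq H$ and a parabolic bundle $\widetilde E_*$ on $S$
along the preimage of $H$, such that $\widetilde E_*$ agrees with $E_*$ over
$\proj^2\setminus\Sigma$ and $\pch(\widetilde E_*)=0$.
\end{theorem}
\begin{proof}
After suitable blow-ups at infinity, the Deligne--Malgrange filtered flat bundle of the
connection is good~\cite{moc:09,moc:11}, see also~\cite{ked:10}. The characteristic
numbers of a good Deligne--Malgrange filtered flat bundle vanish~\cite{moc:11}.
\end{proof}

\section{Effective Lifting}
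In this section we show that sections can be lifted along a surjection of connections
with a polynomial loss in the degree. We first construct a generic basis of small
degree.

\begin{proposition}\label{prop:basis}
A connection of rank $r$ and slope at most $\sigma+1$ has a generic basis of degree at
most $c(r):=46\,r^3\sigma^2$.
\end{proposition}

We fix such a connection, put $\kappa:=3r\sigma$, and begin with lines and planes.

\begin{lemma}\label{lem:line}
Let $n=1$, $a\in[0,1]$, and $E_a=\bigoplus_i\Oh(a_i)$. Then $|\deg E_a|\le r$ and
$|a_i|\le\kappa$ for all $i$.
\end{lemma}
\begin{proof}
By the proof of Lemma~\ref{lem:basic}(i), the determinant of a basis of the lattice
$\{\deg\le a\}\subseteq M\otimes A_q$ has degree in $(ra-r/q,\,ra]$. This lattice has a
basis of eigenvectors of $\mu_q$. Multiplying each of them by a suitable $t^{i/q}$ with
$0\le i<q$ gives a basis of the completed stalk of $E_a$ at infinity. The degree of its
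determinant is $\deg E_a$, so $\deg E_a\in(ra-r,\,ra]$.

Now assume $a_1\ge\cdots\ge a_r$ and put $E^i:=\bigoplus_{j\le i}\Oh(a_j)$. The operator
$\pa_1$ induces an $\Oh$-linear map $E^i\to(E_a/E^i)(\sigma)$, which vanishes if
$a_i-a_{i+1}>\sigma$. In this case $E^i$ is the sheaf of a subconnection, so
$|\deg E^i|\le r$. Thus the $a_i$ fall into groups in which consecutive members differ
by at most $\sigma$, and the sum over each group has absolute value at most $2r$. It
follows that $|a_i|\le2r+(r-1)\sigma\le\kappa$.
\end{proof}

\begin{lemma}\label{lem:plane}
Let $n=2$. Then $\ch(E_a)\ge-r/2$ for some $a\in[0,1]$.
\end{lemma}
\begin{proof}
We first prove
\begin{equation}\label{eq:ineq}
\pch(E_*)\ge\pch(\widetilde E_*)
\end{equation}
for any two parabolic bundles on $\proj^2$ and $S$ that agree over
$\proj^2\setminus\Sigma$, with $S$ and $\Sigma$ as in Theorem~\ref{thm:moc}. By
continuity we may assume that the weights are rational. Choose covers $P'\to\proj^2$ and
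$S'\to S$ as in \S\ref{ss:parabolic}, and a smooth projective surface $\widetilde Y$
that maps onto both of them, compatibly over $\proj^2$. Let $h\colon\widetilde Y\to Y$ be
the birational part of the Stein factorization of $\widetilde Y\to P'$. Then $E_*$ pulls
back to a vector bundle $V$ on the normal surface $Y$, and $\widetilde E_*$ pulls back to
a vector bundle $W$ on $\widetilde Y$. The bundles $W$ and $h^*V$ agree outside the
preimage of a finite subset of $Y$. Hence $h_*W$ is a subsheaf of finite colength of $V$,
and
$$
\chi(W)\le\chi(h_*W)\le\chi(V)=\chi(h^*V)+\lambda\operatorname{rank}V,
$$
where $\lambda$ is the length of $R^1h_*\Oh$. The same inequality holds for
$(W\oplus W^*)^{\otimes k}$ and $(V\oplus V^*)^{\otimes k}$. These bundles have trivial
determinant, so Riemann--Roch gives
$$
2k(2r)^{k-1}\big(\ch(W)-\ch(h^*V)\big)\le\lambda(2r)^k .
$$
Letting $k\to\infty$ proves~\eqref{eq:ineq}.

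Theorem~\ref{thm:moc} now yields $\pch(E_*)\ge0$. We integrate~\eqref{eq:parch} over
$a\in[0,1]$. A jump $b\in(-1,0]$ occurs in the sums for $a<b+1$. For the other values of
$a$ it is replaced by $b+1$, and $d_{b+1}=d_b+r_b$. So it contributes
$$
(b+1)\,b\,d_b+(-b)(b+1)(d_b+r_b)=-b(b+1)r_b\ge0
$$
to the integral of the first sum. The second sum is at most $r$. Therefore
$\int_0^1\ch(E_a)\,\ud a\ge-r/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:basis}]
The case $n=0$ is trivial, and $n=1$ follows from Lemma~\ref{lem:line}. Let $n\ge2$. Let
$b\colon Y\to\proj^n$ be the blow-up of the origin, with exceptional divisor $\Theta$ and
projection $g\colon Y\to\proj^{n-1}$. A line $\Lambda\subseteq\proj^{n-1}$ corresponds to
a plane $\Pi$ through the origin. We take $\Lambda$ general with respect to all $E_a$,
$a\in[0,1]$, and then fix $E=E_a$ such that Lemma~\ref{lem:plane} holds on $\Pi$.

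Put $\mF:=b^*E(\kappa)$ and $G:=g_*\mF$. By Lemma~\ref{lem:line}, on a general fiber of
$g$ the sheaf $\mF$ is a sum of line bundles with degrees in $[0,2\kappa]$. So $G$ is
torsion free of rank $\varrho\le r(2\kappa+1)$, the sheaf $R^1g_*\mF$ is torsion, and
$g^*G\to\mF$ is generically surjective. The formation of $G$ commutes with restriction to
$\Lambda$. To see this, cut successively by hyperplanes that avoid the associated points
of $\mF$ and of $R^1g_*\mF$. Hence $\deg G+\varrho\ge\chi(E(\kappa)|\Pi)$. Since $\varrho$
is the Euler characteristic of $E(\kappa)$ on a general line, Riemann--Roch and the two
lemmas give
$$
\deg G\ge\chi(E(\kappa-1)|\Pi)\ge-\frac r2-r\Big(\kappa+\frac12\Big)+\frac{r\kappa(\kappa+1)}2\ge0 .
$$

Trivialize $E(\kappa)$ near the origin. Restriction to $(2\kappa+1)\Theta$ defines a map
$$
G\longrightarrow\bigoplus_{j=0}^{2\kappa}\Oh(j)^r .
$$
It is injective, because a nonzero section on a general fiber vanishes to order at most
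$2\kappa$. Choose a sum $G'$ of $\varrho$ of these line bundles such that $G\to G'$ is
generically bijective. The determinant of this map has degree
$m=\deg G'-\deg G\le2\kappa\varrho$. Its adjugate is a generically bijective map
$G'\to G(m)$, defined where $G$ is locally free, hence outside codimension $2$. The bundle
$G'$ is globally generated, and $g^*\Oh(m)\subseteq b^*\Oh(m)$. We thus obtain sections of
$E(\kappa+m)$ that span $M\otimes K$. They are defined outside codimension $2$ and extend
by reflexivity. Their degree is at most $1+\kappa+2\kappa r(2\kappa+1)\le46r^3\sigma^2$.
\end{proof}

Let $D_k$ be the span of the $x^\alpha\pa^\beta$ with $|\alpha|+\sigma|\beta|\le k$. If the
slope of $M$ is at most $\sigma+1$, then $D_kF_lM\subseteq F_{k+l}M$. In the next lemma,
differentiation takes the place of an effective Nullstellensatz. This keeps the bounds
independent of $n$.

\begin{lemma}\label{lem:generate}
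Let $M$ have slope at most $\sigma+1$, and let $v_1,\ldots,v_r\in F_cM$ be a generic basis,
where $c\ge0$. Then $F_kM\subseteq\sum_iD_{k+2\sigma rc}\,v_i$ for all $k$.
\end{lemma}
\begin{proof}
The commuting operators $\tilde\pa_j:=\pa_j-\frac1r\frac{\pa\psi}{\pa x_j}\in D_\sigma$
satisfy
$$
\frac{\pa}{\pa x_j}\det(w_1,\ldots,w_r)=\sum_i\det(w_1,\ldots,\tilde\pa_jw_i,\ldots,w_r).
$$
The polynomial $\det(v_1,\ldots,v_r)$ is nonzero of degree at most $rc$, so one of its
derivatives of order at most $rc$ is a nonzero constant. This gives an identity
$$
1=\sum_\lambda\gamma_\lambda\det(v_{\lambda1},\ldots,v_{\lambda r}),\qquad
v_{\lambda i}=\tilde\pa^{\beta_{\lambda i}}v_i,\qquad\sum_i|\beta_{\lambda i}|\le rc,
$$
with $\gamma_\lambda\in\C$. For $w\in F_kM$, Cramer's rule yields
$$
w=\sum_{\lambda,i}\gamma_\lambda\det(v_{\lambda1},\ldots,w,\ldots,v_{\lambda r})\,
\tilde\pa^{\beta_{\lambda i}}v_i,
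$$
with $w$ in the $i$-th position. By Lemma~\ref{lem:basic}, the operators applied to the
$v_i$ here lie in $D_{k+rc+\sigma rc}$.
\end{proof}

\begin{corollary}\label{cor:lift}
Let $M'\to M$ be a surjection of connections, where $M'$ has rank at most $r$ and slope at
most $\sigma+1$. Then every element of $F_kM$ has a preimage of degree at most
$k+O(r^4\sigma^3)$.
\end{corollary}
\begin{proof}
The image of a generic basis of $M'$ of degree at most $c(r)$ contains a generic basis of
$M$. Express the given element in terms of it by Lemma~\ref{lem:generate}, and apply the
same operators in $M'$. The result has degree at most $k+(2\sigma r+1)c(r)$.
\end{proof}

\section{Some Reductions}
We first pass from holonomic modules to connections, and then remove the flat sections.

\begin{lemma}\label{lem:gauss}
Let $M$ be holonomic of multiplicity $e$, let $S$ be a general symmetric $n\times n$ matrix,
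and put $y_i:=x_i+\sum_jS_{ij}\pa_j$. Then $M$ is a connection of rank $e$ and slope at most
$2$ over $D=\C[y_1,\ldots,y_n]\langle\pa_1,\ldots,\pa_n\rangle$.
\end{lemma}
\begin{proof}
Let $W$ be the span of the $x_i$ and $\pa_i$, with the commutator as symplectic form. As $S$
varies, the span $L$ of the $y_i$ runs through a dense open subset of the Lagrangian
Grassmannian, and $[\pa_i,y_j]=\delta_{ij}$. Choose a good filtration $G_\bullet M$. The
support of $\mathrm{gr}\,M$ and the annihilator of $L$ define subvarieties of dimension $n-1$
in the projective space $\proj^{2n-1}$ of lines in $W^*$. The symplectic group acts
transitively on this space, so the two subvarieties are disjoint for general $L$. Then
$\mathrm{gr}\,M$ is finite over $\C[y]$. Hence there are finitely many $m_i\in M$ and
$k_i\in\Z$ with
$$
G_kM=\sum_i\C[y]_{\le k-k_i}\,m_i\qquad\text{for all }k .
$$
So $M$ is a connection, and its Hilbert function shows that the rank is $e$. Moreover,
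$G_kM\subseteq F_{k+a}M$ for a constant $a$, and Lemma~\ref{lem:basic}(iii) applies with
$\sigma=1$.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $M$ be a connection and $n\ge1$. There is a subconnection $T\simeq R^l$ such that a
general linear combination of $\pa_1,\ldots,\pa_n$ is injective on $M/T$.
\end{lemma}
\begin{proof}
For an ideal of $\C[\pa_1,\ldots,\pa_n]$, the elements of a $D$-module that are killed by a
power of this ideal form a submodule. So a simple module has only one associated prime over
$\C[\pa]$, and a module of finite length has finitely many. Let $T\subseteq M$ be the
submodule that belongs to the ideal $\mathfrak m=(\pa_1,\ldots,\pa_n)$. By Kashiwara's lemma,
$T\simeq R^l$. The ideal $\mathfrak m$ is not associated to $M/T$, so a general linear form
lies in no associated prime of $M/T$.
\end{proof}

\section{Effective Integration}
Throughout this section, $M\ne0$ is a connection of rank $r$ and slope at most $\sigma+1$ on
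which a general linear combination of the $\pa_i$ is injective. We fix a generic basis
$v_1,\ldots,v_r$ of degree at most $c:=c(r)$ and put $\Delta:=\det(v_1,\ldots,v_r)$. After a
general linear change of coordinates we may assume that
\begin{itemize}
\item $\pa_1$ is injective on $M$,
\item the point $y$ at infinity of the $x_1$-axis lies in $H^\circ$,
\item the leading form of $\Delta$ does not vanish at $y$, so that $\Delta$ is a unit of $A_1$.
\end{itemize}
Let $\pi\colon M\to N:=M/\pa_1M$ be the projection. We write forms as
$\om=\ud x_1\wedge\alpha+\beta$, where $\alpha$ and $\beta$ do not contain $\ud x_1$, and put
$\pi(\om):=\pi(\alpha)\in\Om^{p-1}(N)$. If $\ud'$ denotes the differential in the variables
$x'$, then
\begin{equation}\label{eq:d}
\ud\om=\ud x_1\wedge(\pa_1\beta-\ud'\alpha)+\ud'\beta ,
\end{equation}
so $\pi\ud=-\ud'\pi$. Since $\pa_1$ is injective, a closed form without $\ud x_1$ is zero.
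Hence
\begin{equation}\label{eq:kernel}
\ud\om=0\quad\text{and}\quad\alpha=\pa_1\xi\qquad\Longrightarrow\qquad\om=\ud\xi .
\end{equation}
Thus the kernel of the surjection $\pi$ is acyclic, and $\pi$ induces an isomorphism
\begin{equation}\label{eq:iso}
\Hdr^p(M)\stackrel{\simeq}{\longrightarrow}\Hdr^{p-1}(N).
\end{equation}
The aim of this section is to control degrees on both sides of it.

\begin{theorem}\label{thm:integration}
The module $N$ is a connection on $\A^{n-1}$ of rank at most $\sigma r$ and slope at most
$\sigma+1$. There are numbers $\ell_1=O(r^4\sigma^7)$ and $\ell_2=O(r^9\sigma^{14})$ such
that for all $k\ge0$
\begin{enumerate}[(i)]
\item $F_kN\subseteq\pi(F_{k+\ell_1}M)$,
\item every closed form in $F_k\Om^{p-1}(N)$ is the image of a closed form in
$F_{k+\ell_1}\Om^p(M)$,
\item $\pi(F_kM)\subseteq F_{k+\ell_2}N$,
\item $F_kM\cap\pa_1M\subseteq\pa_1F_{k+\ell_2}M$.
\end{enumerate}
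\end{theorem}

We start with the formal situation at $y$.

\begin{lemma}\label{lem:formal}
\begin{enumerate}[(i)]
\item For every $w\in M\otimes A_1$ there is $u\in M\otimes A_1$ with $\deg u\le\deg w+1$ and
$\deg_1(w-\pa_1u)\le0$.
\item For every $u\in M\otimes A_1$ we have $\deg_1u\le\max\{\deg_1(\pa_1u)+1,\,0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By averaging over $\mu_q$ we may work over $A_q$, and then in a single block
$(\varphi,\alpha)$. Put $\theta:=x_1\pa_1=-t\pa_t-\sum_iz_i\pa_{z_i}$.

Let $\varphi\ne0$ have pole order $s$. Then the series $f:=\theta(\varphi)$ is $t^{-s}$ times
an invertible power series. On the block we have $\theta=f+\theta'$, where $\theta'$ increases
neither $\deg$ nor $\deg_1$. So $\theta$ raises both by exactly $s$, and it has the inverse
$\sum_{j\ge0}(-f^{-1}\theta')^jf^{-1}$. This gives (ii), and also (i) with
$u=\theta^{-1}(x_1w)$.

If $\varphi=0$, then
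$$
\theta(x_1^ax'^\beta e_j)=x_1^ax'^\beta\big((a-\alpha)e_j-\nu_je_{j+1}\big).
$$
So $\theta$ preserves the $\C$-span of the $x_1^ax'^\beta e_j$ for each fixed $(a,\beta)$, and
it is invertible on this span if $a-\re\alpha>0$. This gives (ii). For (i), let $u$ be the
preimage of the sum of the finitely many terms of $x_1w$ with $a-\re\alpha>0$.
\end{proof}

For a section $w$ we put $w_{[i]}:=\det(v_1,\ldots,w,\ldots,v_r)$, with $w$ in the $i$-th
position. Then $\deg\Delta\le rc$ and
\begin{equation}\label{eq:coord}
\begin{gathered}
\Delta w=\sum_iw_{[i]}v_i,\\
\deg w_{[i]}\le\deg w+(r-1)c,\qquad\deg_1w_{[i]}\le\deg_1w+(r-1)c .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:hermite}
Every $w\in F_kM$ can be written as $w=\pa_1u+w'$ with $u\in F_{k+rc+1}M$ and
$\deg_1w'\le c+\sigma$.
\end{lemma}
\begin{proof}
Let $\hat u$ be the formal solution from Lemma~\ref{lem:formal}(i). Since $\Delta$ is a unit of
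$A_1$, we have $\hat u=\sum_i\hat g_iv_i$ with $\hat g_i\in A_1$ of degree at most
$k+1+(r-1)c$. Let $g_i$ be the sum of those terms of $\hat g_i$ in which the exponent of $x_1$
is nonnegative. This is a polynomial, and $u:=\sum_ig_iv_i\in M$ has degree at most $k+1+rc$.
Moreover $\deg_1(\hat u-u)\le c$. Hence $w'=(w-\pa_1\hat u)+\pa_1(\hat u-u)$ satisfies the
claimed bound.
\end{proof}

\begin{corollary}\label{cor:rank}
The module $N$ is a connection of rank $\rho\le\sigma r$.
\end{corollary}
\begin{proof}
By~\eqref{eq:coord}, the $R'$-module $\{w\in M\,|\,\deg_1w\le c+\sigma\}$ embeds into a free
$R'$-module of finite rank. It maps onto $N$ by Lemma~\ref{lem:hermite}, so $N$ is finite over
$R'$.

The $K'$-spaces $M_k:=\{w\in M\otimes_{R'}K'\,|\,\deg_1w\le k\}$ are finite dimensional for the
same reason. Any $r+1$ elements of $M_k$ are linearly dependent over $K'[x_1]$. Dividing a
relation by the highest power of $x_1$ in it shows that they are dependent over $K'$ modulo
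$M_{k-1}$. Thus $\dim M_k/M_{k-1}\le r$. Since $\pa_1$ maps $M_{k-\sigma}$ injectively into
$M_k$, the image of $M_k$ in $N\otimes K'$ has dimension at most $\sigma r$ for every $k$.
\end{proof}

\begin{lemma}\label{lem:cramer}
Let $b\ge rc+\sigma+1$ be an integer, and let $m_1,\ldots,m_\rho\in F_bM$ map to a generic basis
of $N$. Then every $w\in F_kM$ has a unique representation
\begin{equation}\label{eq:rep}
w=\sum_jg_jm_j+\pa_1u,\qquad g_j\in K',\quad u\in M\otimes_{R'}K',
\end{equation}
and $\deg g_j$ and $\deg u$ are at most $k+O(rb^2)$.
\end{lemma}
\begin{proof}
Existence and uniqueness hold because $\pa_1$ is $R'$-linear and injective with cokernel $N$.
By Lemma~\ref{lem:hermite} we may assume $\deg_1w\le b$ and $\deg w\le k+b$. Then
$\deg_1\pa_1u\le b$. Lemma~\ref{lem:formal}(ii), applied after clearing denominators in $R'$,
gives $\deg_1u\le b+1$. So the $u_{[i]}\in K'[x_1]$ have degree at most $2b$ in $x_1$.
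Multiplied by $\Delta^2$, equation~\eqref{eq:rep} reads
$$
\Delta\frac{\pa u_{[i]}}{\pa x_1}-\frac{\pa\Delta}{\pa x_1}u_{[i]}
+\sum_l(\pa_1v_l)_{[i]}\,u_{[l]}+\Delta\sum_j(m_j)_{[i]}\,g_j=\Delta w_{[i]},
\qquad1\le i\le r .
$$
Comparing powers of $x_1$, we obtain a linear system over $K'$ for the $g_j$ and the
coefficients of the $u_{[i]}$. It has at most $\rho+r(2b+1)\le4rb$ unknowns. By~\eqref{eq:coord},
the entries of its matrix are polynomials of degree at most $3b$, and those of its right hand
side are polynomials of degree at most $k+3b$.

The system has only one solution. Indeed, any solution defines an element
$u\in\Delta^{-1}M\otimes_{R'}K'$ with $\pa_1u\in M\otimes_{R'}K'$. As $\pa_1$ raises the order
of every pole on the affine line over $K'$, this $u$ has no pole, and the uniqueness
of~\eqref{eq:rep} applies.

By Cramer's rule each unknown has degree at most $k+12rb^2$. Finally,
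\eqref{eq:coord} gives $\deg u\le k+12rb^2+2b+c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integration}]
We apply Lemma~\ref{lem:cramer} twice. First we take arbitrary $m_j$ and a sufficiently large
$b$. This shows that $\pi(F_kM)\subseteq F_{k+a}N$ for all $k$, with some constant $a$. Hence
$$
\deg\pa^\beta\pi(m_j)=\deg\pi(\pa^\beta m_j)\le\sigma|\beta|+b+a
$$
for all derivatives $\pa^\beta$ in the variables $x'$. By Lemma~\ref{lem:basic}(iii), the slope
of $N$ is at most $\sigma+1$.

Now consider the localization $M':=M[\pa_1^{-1}]$, which is a $D$-module containing $M$. On
$Q:=M'/M$ the operator $\pa_1$ is locally nilpotent. Its kernel $\pa_1^{-1}M/M$ is identified
with $N$ by $\zeta\mapsto\pi(\pa_1\zeta)$. By Kashiwara's lemma, $Q=\C[x_1]\otimes N$ is the
pull-back of $N$ to $\A^n$. So
$$
0\longrightarrow M\longrightarrow M'\longrightarrow Q\longrightarrow0
$$
is an exact sequence of connections of rank at most $2\sigma r$ and slope at most $\sigma+1$.
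The inclusions $M\subseteq M'$ and $N\subseteq Q$ preserve the degree.

By Corollary~\ref{cor:lift}, every $\eta\in F_kN$ has a preimage $\zeta\in M'$ of degree at most
$k+O(r^4\sigma^7)$. Then $\pa_1\zeta\in M$ and $\pi(\pa_1\zeta)=\eta$, which proves (i). For a
closed form $\eta\in F_k\Om^{p-1}(N)$, we lift each coefficient in this way and obtain a form
$\zeta\in\Om^{p-1}(M')$. Since $\eta$ is also closed in $\Om^\bullet(Q)$, the closed form
$\ud\zeta$ has its coefficients in $M$. By~\eqref{eq:d} we have
$\pi(\ud\zeta)=\pi(\pa_1\zeta)=\eta$, which proves (ii).

By Proposition~\ref{prop:basis}, $N$ has a generic basis of degree at most $c(\sigma r)$. By (i),
it lifts to elements $m_j\in F_bM$ with $b=O(r^4\sigma^7)$. We apply Lemma~\ref{lem:cramer} to
these elements, and note that $rb^2=O(r^9\sigma^{14})$. Since $\pi(w)=\sum_jg_j\pi(m_j)$, we get
(iii). If $w\in\pa_1M$, then $u\in M$ and all $g_j$ vanish by uniqueness, and we get (iv).
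\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
We use induction on $p$. Flat sections have degree at most $0$, since they are images of
$1\in R$ under morphisms. This settles $p=0$. Let $1\le p\le n$. Assume that for connections of
rank at most $\sigma r$ and slope at most $\sigma+1$, the classes in $\Hdr^{p-1}$ are represented
in degree at most $a$, and primitives of exact $(p-1)$-forms are found with a loss of at most $a'$
in the degree. We prove the same for $M$ and $p$ with
\begin{equation}\label{eq:rec}
a+O(r^4\sigma^7)\qquad\text{and}\qquad a'+O(r^9\sigma^{14}).
\end{equation}
The theorem follows, because the ranks in the $p$ steps are at most $r\sigma^{p-1}$.

Suppose first that a general linear combination of the $\pa_i$ is injective on $M$, so that
Theorem~\ref{thm:integration} applies. By its part (ii) and~\eqref{eq:iso}, every class in
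$\Hdr^p(M)$ has a representative of degree at most $a+\ell_1$.

Let $\om=\ud x_1\wedge\alpha+\beta$ be exact of degree at most $k$. Then $\pi(\alpha)$ is exact, and
its degree is at most $k+\ell_2$ by part (iii). The induction hypothesis and part (i) give a
$(p-2)$-form $\gamma$ with coefficients in $M$ and without $\ud x_1$, such that
$$
\pi(\alpha+\ud'\gamma)=0\qquad\text{and}\qquad\deg\gamma\le k+\ell_2+a'+\ell_1 .
$$
For $p=1$ we have $\pi(\alpha)=0$ and take $\gamma=0$. By part (iv) we can write
$\alpha+\ud'\gamma=\pa_1\xi$ with $\deg\xi\le k+a'+\ell_1+2\ell_2+\sigma$. Now~\eqref{eq:kernel},
applied to $\om-\ud(\ud x_1\wedge\gamma)$, shows that
$$
\om=\ud(\ud x_1\wedge\gamma+\xi).
$$
This proves~\eqref{eq:rec} in the present case.

In general, let $T\simeq R^l$ be as in Lemma~\ref{lem:flat}. We have just proved~\eqref{eq:rec} for
$M/T$. By Corollary~\ref{cor:lift}, forms lift from $M/T$ to $M$ with a loss of $O(r^4\sigma^3)$. By
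the Poincar\'e lemma, a closed $j$-form with coefficients in $T$ and $j\ge1$ has a primitive with a
loss of $1$. In particular, $\Hdr^p(M)\to\Hdr^p(M/T)$ is injective.

Given a class in $\Hdr^p(M)$, we lift a representative of small degree of its image to a form
$\om'$. Then $\ud\om'$ is a closed form with coefficients in $T$, so $\ud\om'=\ud\tau$ with
$\tau\in\Om^p(T)$. The form $\om'-\tau$ represents the given class. Given an exact form $\om$, we
lift a primitive of small degree of its image to a form $\eta$. Then $\om-\ud\eta=\ud\tau$ with
$\tau\in\Om^{p-1}(T)$, and $\eta+\tau$ is a primitive of $\om$. In both cases the additional loss is
$O(r^4\sigma^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:gauss}, $M$ is a connection of rank $e$ and slope at most $2$ in the coordinates
$y=x+S\pa$. Let $F_\bullet M$ be its filtration by degree. The de Rham complex depends only on the
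action of the $\pa_i$, so it is the same for $x$ and $y$. Hence (ii) and (iii) are the case
$\sigma=1$ of Theorem~\ref{thm:conn}.

For $\sigma=1$ we have $D_k=B_k$, so $B_kF_lM\subseteq F_{k+l}M$. Choose a generic basis
$v_1,\ldots,v_e$ of degree at most $c=46e^3$. Lemma~\ref{lem:generate} gives
$F_kM\subseteq\sum_iB_{k+2ec}\,v_i$. Thus $F_cM$ generates $M$, and $F_\bullet M$ is contained in a
good filtration and is therefore good. The map
$w\mapsto(\det(v_1,\ldots,w,\ldots,v_e))_{1\le i\le e}$ embeds $F_kM$ into the space of $e$-tuples of
polynomials of degree at most $k+ec$. This proves (i).
\end{proof}

\begin{remark}\label{rem:generators}
\begin{enumerate}[(i)]
\item Let $u_1,\ldots,u_l\in F_aM$ be arbitrary generators of $M$, where $a\ge0$. The $\pa^\beta u_i$
with $|\beta|<e$ contain a generic basis, so Lemma~\ref{lem:generate} gives
$$
\sum_iB_{k-a}\,u_i\subseteq F_kM\subseteq\sum_iB_{k+e+2e(a+e)}\,u_i .
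$$
Hence Theorem~\ref{thm:main}(ii) and (iii) hold for the filtration defined by the $u_i$, if one adds
$O(e(a+e))$ to the bounds.
\item The matrix $S$ can be chosen for finitely many holonomic modules at once, and then all morphisms
between them respect the filtrations. For two such modules we have
$\mathrm{Ext}_D^p(M_1,M_2)=\Hdr^p(\mathrm{Hom}_{\C[y]}(M_1,M_2))$. The connection on the right has
rank $e_1e_2$ and slope at most $2$. So Theorem~\ref{thm:conn} also gives polynomial degree bounds for
all extension groups of holonomic modules.
\end{enumerate}
\end{remark}

\end{document}
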